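\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cir}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mst}{\M_{\sigma}^{(t)}}
\newcommand{\Mse}{\M_{\sigma}^{e}}
\newcommand{\dbarm}{{\bar d}_{\M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\renewcommand{\phi}{\varphi}

\title[Contractibility and retracts]{Contractibility and retracts of the set of ergodic measures of hereditary shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the ergodic measures of entropy at most $t$ on a shift space with a safe symbol, for example on a hereditary shift. We prove that in the $d$-bar metric they form a contractible and locally arcwise connected space. We then determine all compact retracts of this space: unless it is a single point, they are exactly the contractible Peano continua, and its compact neighbourhood retracts are exactly the locally connected compacta. In particular, apart from that trivial case, the space is never locally simply connected, and none of its nonempty open subsets is an absolute neighbourhood retract.
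\end{abstract}
\maketitle

Let $X$ be a shift space over a finite alphabet $\Lambda=\{0,1,\ldots,|\Lambda|-1\}$. The symbol $0$ is \emph{safe} for $X$ if overwriting any set of coordinates of a point of $X$ with zeros gives a point of $X$. This holds for all \emph{hereditary} shifts, that is, those closed under decreasing coordinates. Examples are full shifts, beta shifts, spacing shifts and the square-free shift. For $t\ge0$ let $\Mst(X)$ be the set of ergodic measures on $X$ with entropy at most $t$, endowed with the $d$-bar metric $\dbarm$. Konieczny, Kupsa and Kwietniak \cite{KKK} proved that $\Mst(X)$ is arcwise connected whenever $X$ has a safe symbol.

We first strengthen their conclusion. Under the same hypothesis, \emph{$\Mst(X)$ is contractible and locally arcwise connected} (Theorem \ref{thm:contractible}). The contraction is also continuous in the weak$^*$ topology.

It is then natural to ask whether $\Mst(X)$ is locally contractible, an absolute retract, or even homeomorphic to a Hilbert space. The weak$^*$ topology suggests a positive answer. By Lindenstrauss, Olsen and Sternfeld \cite{LOS}, if the ergodic measures are dense in a non-trivial simplex of invariant measures, then they form a copy of $\ell^2$. This applies to the full shift, and by \cite{KPLW} to the square-free shift.

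Our main result (Theorem \ref{thm:main}) shows that for $\dbarm$ the answer is negative in every non-trivial case, and that compact retracts inherit no restriction from $\Mst(X)$ other than the two properties above. Suppose that $\Mst(X)$ has more than one point, as it does whenever $t>0$ and $h_{\rm top}(X)>0$. Then \emph{a compact metrizable space is homeomorphic to a retract of $\Mst(X)$ if and only if it is contractible and locally connected, and to a neighbourhood retract if and only if it is locally connected}. The neighbourhood retract can be placed in any nonempty open set. Consequently, local $k$-connectedness holds for $k=0$ and fails in each dimension $k\ge1$ (Corollary \ref{cor:spheres}). To our knowledge this is new even for the full shift.

Related work concerns paths of ergodic measures in particular classes of systems. Shinoda, Takahasi and Yamamoto \cite{STY} proved weak$^*$ path connectedness and local path connectedness for Dyck--Motzkin shifts, and Hou and Tian \cite{HT} constructed analytic paths for hyperbolic systems. Salo and T\"orm\"a \cite{ST} studied homotopy in the Besicovitch pseudometric, for spaces of points rather than measures.

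As in \cite{KKK}, we obtain new measures by erasing symbols according to an independent process of zero entropy. The contraction is a simple variation of the argument given there, and most of our work goes into the retractions. Their construction is inspired by a theorem of Berestovski\u{\i} and Plaut \cite{BP}, which represents every length space as a quotient of an $\R$-tree. Given a Peano continuum $Y$, we build a family of processes which locally behaves like a tree and whose members carry labels in $Y$. A nearby ergodic measure determines a family of balls in this tree, and we send the measure to the label of the centre of that family. The finite approximations of the tree use $\Z/2$-homology covers and their walls, a device due to Arzhantseva, Guentner and \v{S}pakula \cite{AGS} (see also \cite{Ostrovskii}).

\section{Definitions}\label{sec:definitions}

Let $\Omega=\Lambda^\Z$ and let $\sigma$ be the shift map. A \emph{shift space} is a nonempty closed $X\subset\Omega$ with $\sigma(X)=X$. We write $\Mse(X)$ for the set of its ergodic measures and $h(\mu)$ for the entropy of $\mu$. Thus $\Mst(X)=\{\mu\in\Mse(X):h(\mu)\le t\}$, which equals $\Mse(X)$ for $t\ge h_{\rm top}(X)$. A safe symbol is always taken to be $0$, and $\delta_{\mathbf 0}$ is the Dirac measure at the zero sequence.

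By a \emph{system} we mean an invertible measure preserving transformation $T$ of a standard probability space, whose measure we denote by $\PP$. A \emph{process} on a system is an $\Omega$-valued random variable $x$ with $x\circ T=\sigma x$. For invariant measures $\mu,\nu$ on $\Omega$ we have
\[
\dbarm(\mu,\nu)=\min \PP(x_0\neq y_0),
\]
where $x,y$ range over processes with laws $\mu,\nu$ on a common system. If $\mu$ and $\nu$ are ergodic, then the minimum is attained on an ergodic system. The function $\dbarm$ is weak$^*$ lower semi-continuous, because a limit of joinings is a joining. See \cite[Section I.9]{Shields} for background. Sets of measures carry the metric $\dbarm$ unless we say otherwise.

We use two standard facts about joinings. First, if two ergodic systems carry processes with the same law, then they have an ergodic joining in which these processes coincide. Indeed, almost every ergodic component of the relatively independent joining will do. We call this \emph{amalgamating} the systems over the process. Second, given an ergodic system, for all but countably many $\alpha$ the rotation of $\cir=\R/\Z$ by $\alpha$ is disjoint from it and the product is ergodic \cite[Section 2]{KKK}. Lebesgue measure on $\cir$ or $[0,1)$ is denoted by $\lambda$.

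A subset $Y$ of a metric space $Z$ is a \emph{retract} if some continuous map $Z\to Y$ is the identity on $Y$. It is a \emph{neighbourhood retract} if it is a retract of an open subset of $Z$. A \emph{Peano continuum} is a nonempty compact, connected, locally connected metrizable space. By the theorem of Bing and Moise \cite{Bing,Moise}, every Peano continuum has a compatible geodesic metric.

\section{Contractibility and local arcwise connectedness}

Fix an invertible weakly mixing transformation $S$ of $([0,1),\lambda)$ with zero entropy, such as Chacon's transformation. Let $X$ have a safe symbol, let $\mu\in\Mse(X)$, and let $B\subset[0,1)$ be Borel. For $(x,u)$ with law $\mu\times\lambda$, put $x^B_k=0$ if $S^ku\in B$ and $x^B_k=x_k$ otherwise. Let $\mu^B$ be the law of $x^B$. Weak mixing makes $\mu\times\lambda$ ergodic, so $\mu^B\in\Mse(X)$. Moreover,
\begin{equation}\label{eq:erase}
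h(\mu^B)\le h(\mu),\qquad \dbarm(\mu^B,\nu^{B'})\le\dbarm(\mu,\nu)+\lambda(B\triangle B').
\end{equation}
For the second inequality, take an optimal joining of $\mu$ and $\nu$ and use the same $u$ for both processes.

\begin{thm}\label{thm:contractible}
Let $X$ be a shift space with a safe symbol and let $t\ge0$. Then $\Mst(X)$ is contractible and locally arcwise connected with respect to $\dbarm$. It is also contractible in the weak$^*$ topology.
\end{thm}

\begin{proof}
By \eqref{eq:erase}, the map $(\mu,s)\mapsto\mu^{[0,s)}$, $s\in[0,1]$, is a Lipschitz contraction of $\Mst(X)$ to $\delta_{\mathbf 0}$. The $\mu^{[0,s)}$-measure of a cylinder is a finite linear combination of $\mu$-measures of cylinders, with coefficients continuous in $s$. Hence the contraction is also weak$^*$ continuous.

For local arcwise connectedness it suffices to join distinct $\mu,\nu\in\Mst(X)$ by a path in $\Mst(X)$ whose diameter tends to $0$ with $\delta=\dbarm(\mu,\nu)$. Indeed, path components of open sets are then open, and pathwise connected metric spaces are arcwise connected.

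Take an optimal ergodic joining $(x,y)$. By Fano's inequality its entropy is at most $t+e$, where
\[
e=-\delta\log\delta-(1-\delta)\log(1-\delta)+\delta\log|\Lambda|.
\]
If $t=0$, its entropy is zero. With $u$ independent of $(x,y)$, replace $x_k$ by $0$ whenever $x_k\ne y_k$ and $S^ku<s$. As $s$ goes from $0$ to $1$, the laws form a path in $\Mse(X)$ starting at $\mu$. The same operation applied to $y$ gives a path from $\nu$ with the same endpoint. Together they form a path $\Gamma$ from $\mu$ to $\nu$. All these processes agree with $x$ wherever $y$ does, so $\Gamma$ stays within $\delta$ of $\mu$. If $t=0$, then all measures on $\Gamma$ have zero entropy and we are done.

Let $t>0$, and let $\delta$ be so small that $q=2e/t<1/2$. Every $\kappa\in\Gamma$ has $h(\kappa)\le t+e<(1+q)t$. Write $H_L(\kappa)$ for the Shannon entropy of the distribution of words of length $L$. The continuous functions $H_L/L$ decrease to $h$, so by compactness there is $L$ with $H_L/L<(1+q)t$ on all of $\Gamma$. Let $B$ be a Rokhlin tower for $S$ of height $2L$ and measure $2q$. With probability at least $q$ the points $u,\ldots,S^{L-1}u$ all lie in $B$. Since $S$ has zero entropy, for $\kappa\in\Gamma$ and $(x,u)$ with law $\kappa\times\lambda$ we get
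\[
h(\kappa^B)\le\frac1L H(x^B_0,\ldots,x^B_{L-1}\mid u)\le(1-q)\frac{H_L(\kappa)}{L}\le t .
\]
Now go from $\mu$ to $\mu^B$ along $s\mapsto\mu^{B\cap[0,s)}$, follow the measures $\kappa^B$ with $\kappa\in\Gamma$ to $\nu^B$, and return to $\nu$ along the measures $\nu^{B\cap[0,s)}$. By \eqref{eq:erase}, this path lies in $\Mst(X)$ and within $\delta+2q$ of $\mu$.
\end{proof}

\section{Peano continua and graphs of large girth}\label{sec:graphs}

This section contains the combinatorial part of the proof of the main result. Fix a Peano continuum $Y$ with a geodesic metric $\rho\le1$ and a dense sequence $(o_j)_{j\ge1}$. We identify $Y$ with its image under the embedding $a\mapsto(2^{-j}\rho(a,o_j))_{j\ge1}$ into $\ell^1$. Writing $\|\cdot\|$ for the $\ell^1$ norm, we then have $0\le a_j\le2^{-j}$ and $\|a-a'\|\le\rho(a,a')$ for $a,a'\in Y$. From now on,
\[
\eta_n=2^{-n}\qquad(n\ge1).
\]

Our graphs may have multiple edges. All edges of a graph have the same length, covers inherit this length, and both distance and girth are measured by length. Vertices in different components are at infinite distance. We use the same letter for a graph and its vertex set.

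\begin{lem}\label{lem:graphs}
For $n\ge1$ there are finite graphs $V_n$ with edge length $\delta_n\le\eta_n$ and girth greater than $10$, labels $\pi\colon V_n\to\ell^1$, nonempty sets $V_n(a)$, $a\in Y$, with union $V_n$, probability measures $m_n^a$ on $V_n$, and random maps of vertex sets $f_n\colon V_{n+1}\to V_n$ with the following properties. Here $d_n$ is the minimum of $1$ and the distance in $V_n$.
\begin{enumerate}
\item[(G1)] If $d_n(v,v')<1$, then $\|\pi v-\pi v'\|\le d_n(v,v')$. If $v\in V_n(a)$, then $\|\pi v-a\|\le3\eta_n$.
\item[(G2)] The measures $m_n^a$ and $m_n^{a'}$ have a coupling with $\EE\, d_n\le\rho(a,a')$.
\item[(F1)] If $v\in V_{n+1}(a)$, then always $f_nv\in V_n(a)$, and the total variation distance between the law of $f_nv$ and $m_n^a$ is less than $\eta_n$.
\item[(F2)] $\EE\, d_n(f_nv,f_nv')<(1+\eta_n)d_{n+1}(v,v')$ for all $v\ne v'$.
\item[(F3)] $\PP\big(|d_n(f_nv,f_nv')-d_{n+1}(v,v')|>\eta_n\big)<\eta_n$ for all $v,v'$.
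\item[(F4)] If $f_n'$ is an independent copy of $f_n$, then $\PP\big(d_n(f_nv,f'_nv')<1\big)<\eta_n$ for all $v,v'$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the graphs.} Put $R_n=16/\eta_n^2$, $\eps_1=1/4$ and $\eps_{n+1}=\eta_n\eps_n/(4(n+1))$. Then $2n\eps_n\le\eta_n$. Choose rational $\delta_n>0$ and integers $k_n$ such that $\eps_n/\delta_n$ and $\delta_n/\delta_{n+1}$ are integers and
\begin{equation}\label{eq:parameters}
\sqrt{R_n\delta_n}+\frac{2R_n\delta_n}{\eps_n}\le\frac{\eta_n^2}{4},\qquad k_n\ge\frac{4R_n}{\delta_n\eta_n}.
\end{equation}
Define $\Pi_n\colon\ell^1\to\R^n\subset\ell^1$ by $\Pi_na=(a_1,\ldots,a_{n-1},\sum_{j\ge n}a_j)$. This map has norm one, $\Pi_n\Pi_{n+1}=\Pi_n$, and $\|\Pi_na-a\|\le2\eta_n$ on $Y$. Consider the boxes
\[
A_n(a)=\{u\in\delta_n\Z^n:\|u-\Pi_na\|_\infty\le2\eps_n\},\qquad a\in Y.
\]
Let $B_n$ be the finite graph on $\bigcup_aA_n(a)$ in which every two lattice neighbours are joined by $k_n$ numbered edges of length $\delta_n$. Each box is connected, the boxes of nearby points meet, and $Y$ is connected. So $B_n$ is connected.

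We will inductively construct finite connected covers $G_n\to B_n$ of girth greater than $4R_n$. Since free groups are residually finite, every finite connected graph has finite connected covers of arbitrarily large girth. In particular $G_1$ exists. Let $Z_n=(\Z/2)^{n+2}$, a group with $4/\eta_n$ elements, which we call \emph{colours}. Let $V_n=G_n\times Z_n$ be the disjoint union of copies of $G_n$ indexed by colours. Let $\pi$ be the projection to the vertices of $B_n$, and let $V_n(a)=\pi^{-1}A_n(a)$. Then (G1) holds.

For $s\in\R^n$ let $\fl s\in\delta_n\Z^n$ be obtained by rounding each coordinate down. Let $\theta$ be uniform in $[0,\eps_n)^n$. We define $m_n^a$ as the law of a uniformly chosen vertex of $V_n$ over $\fl{\Pi_na+\theta}$. Suppose that $\rho(a,a')\le\eps_n$. The points $u=\fl{\Pi_na+\theta}$ and $u'=\fl{\Pi_na'+\theta}$ both lie in $A_n(a)$, so they are joined in $B_n$ by a path of length $\|u-u'\|$. Lifting this path gives a bijection between their fibres. As $\theta$ is uniform modulo $\delta_n\Z^n$, we have $\EE\|u-u'\|=\|\Pi_na-\Pi_na'\|\le\rho(a,a')$. This proves (G2) for nearby points. In general, subdivide a geodesic of $Y$ and compose the couplings.

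\emph{Step 2: a random map into $G_n$.} Suppose that $G_n$ is given, and put $K=\eps_n/\delta_n$ and $M=\delta_n/\delta_{n+1}$. For a vertex $u$ of $B_{n+1}$ let
\[
Q(u)=\big(\Pi_nu+[0,\eps_n)^n\big)\cap\delta_{n+1}\Z^n.
\]
This box has $KM$ points along each side. We call the level sets of $\fl{\cdot}$ in $Q(u)$ its \emph{cells}. If $u\in A_{n+1}(a)$, then
\begin{equation}\label{eq:close}
\|\Pi_nu-\Pi_na\|\le2(n+1)\eps_{n+1}=\eta_n\eps_n/2,
\end{equation}
and hence $\fl s\in A_n(a)$ for all $s\in Q(u)$. If $u,u'$ are adjacent, then $Q(u')$ is the translate of $Q(u)$ by $\Pi_n(u'-u)$, which is one step of length $\delta_{n+1}$ along a coordinate axis.

Take a finite connected cover $C\to B_{n+1}$ of girth greater than $4R_{n+1}$, and orient its edges. A \emph{decoration} assigns to each edge $e$ of $C$, lying over an edge from $u$ to $u'$, a number $i_e\in\{1,\ldots,k_n\}$ and permutations $p_e$ of $Q(u)$ and $p'_e$ of $Q(u')$ which preserve every cell.

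We define a finite graph $\tilde C$. Its vertices are the tuples $(\mathfrak d,c,s,g)$, where $\mathfrak d$ is a decoration, $c\in C$ lies over some $u$, $s\in Q(u)$, and $g\in G_n$ lies over $\fl s$. For every edge $e$ from $c$ to $c'$ we join $(\mathfrak d,c,s,g)$ to $(\mathfrak d,c',s',g')$, where
\[
s'=p_e'\big(p_e(s)+\Pi_n(u'-u)\big).
\]
If $\fl{s'}=\fl s$, we put $g'=g$. Otherwise we say that there is a \emph{jump}, and $g'$ is the endpoint of the lift at $g$ of edge number $i_e$ from $\fl s$ to $\fl{s'}$. For fixed $\mathfrak d$ and $e$ the map $(s,g)\mapsto(s',g')$ is a bijection. So $\tilde C$ covers $C$, and hence $B_{n+1}$.

Let $W\to B_{n+1}$ be the finite connected cover corresponding to the kernel of the monodromy action on a fibre of $\tilde C$. It covers $C$, so its girth exceeds $4R_{n+1}$. For every vertex $w\in W$ over $u$, evaluation at $w$ is a bijection from the set of lifts $W\to\tilde C$ of $W\to B_{n+1}$ onto the fibre of $\tilde C$ over $u$. Choose such a lift uniformly at random, and let $\phi(w)\in G_n$ be the last coordinate of the image of $w$. For each fixed $w$, the coordinates $\mathfrak d,c,s$ of its image are independent and uniform, and given them $\phi(w)$ is uniform over $\fl s$. In particular, the image of a fixed edge of $W$ has a jump with probability exactly $1/M$.

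We claim that if $w,w'$ are the ends of a non-backtracking path in $W$ of length $L\le R_n$, then
\begin{equation}\label{eq:isometry}
\PP\big(|\operatorname{dist}_{G_n}(\phi w,\phi w')-L|>\eta_n\big)\le\eta_n/2 .
\end{equation}
Condition on the $c$-coordinate of the image of $w$. The image of the path in $C$ is then fixed. It uses $l=L/\delta_{n+1}$ distinct edges, whose decorations are independent. Let $s_0,\ldots,s_l$ be the successive $s$-coordinates; each is uniform in its box. Let $J_i$ be the indicator of a jump at step $i$, and put $r_i=\EE(J_i\mid s_0,\ldots,s_{i-1})$.

In whichever direction the edge is traversed, step $i$ begins by moving $s_{i-1}$ to a uniform point of its cell. Hence $r_i=1/M$ whenever this cell has the full width of $M$ points in the direction of the step. This fails with probability at most $1/K$. Since $\EE r_i=1/M$, we get
\[
\EE|r_i-1/M|=2\,\EE\max(1/M-r_i,0)\le\frac{2}{KM}.
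\]
The variables $J_i-r_i$ are orthogonal, with second moments at most $1/M$. So the number of jumps $N=\sum_iJ_i$ satisfies
\[
\EE|\delta_nN-L|\le\delta_n\Big(\sqrt{l/M}+\frac{2l}{KM}\Big)\le\sqrt{R_n\delta_n}+\frac{2R_n}{K}\le\frac{\eta_n^2}{4}.
\]
Thus $|\delta_nN-L|\le\eta_n$ outside an event of probability at most $\eta_n/4$. The jumps form a path with $N$ edges from $\phi w$ to $\phi w'$ in $G_n$. It can backtrack only if two consecutive jumps use the same number $i_e$. These numbers are independent of $s_0,\ldots,s_l$, so this has probability at most $\EE N/k_n\le\eta_n/4$ by \eqref{eq:parameters}. A non-backtracking path of length at most $2R_n$ in $G_n$ is a geodesic, and \eqref{eq:isometry} follows.

\emph{Step 3: separating distant vertices.} Consider all pairs $(w,E)$, where $w\in W$ and $E$ is a set of edges of $W$. For each edge $e$ between $w$ and $w'$, join $(w,E)$ to $(w',E\triangle\{e\})$. Let $G_{n+1}$ be a connected component of this graph. It is the $\Z/2$-homology cover of $W$, and it has the required girth.

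For vertices $(w,E)$ and $(w',E')$ of $G_{n+1}$ put $L=\delta_{n+1}|E\triangle E'|$. Their distance is at least $L$, and the boundary of $E\triangle E'$ modulo $2$ is $w+w'$. If $L\le R_n$, then $E\triangle E'$ contains no cycle. It is therefore a simple path from $w$ to $w'$ (empty if $w=w'$), and the distance equals $L$.

Mark the edges of $W$ independently with probability $\eta_n\delta_{n+1}/4$. Let $\kappa_e$ be uniform in $Z_n$ if $e$ is marked, and $0$ otherwise. Let $\tau\colon Z_{n+1}\to Z_n$ be a uniformly random function. Make all these choices independently of each other and of $\phi$, and set
\[
f_n\big((w,E),j\big)=\Big(\phi(w),\ \tau(j)+\sum_{e\in E}\kappa_e\Big).
\]

The colour of $f_nv$ is uniform and independent of $\phi$, which gives (F4). If $\pi v=u$, then $f_nv$ is distributed as a uniform vertex over $\fl{\Pi_nu+\theta}$. For $u\in A_{n+1}(a)$, inequality \eqref{eq:close} shows that the laws of $\Pi_nu+\theta$ and $\Pi_na+\theta$ are within $\eta_n/2$ in total variation. This gives (F1). For adjacent $v,v'$ we have
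\[
\EE\, d_n(f_nv,f_nv')\le\delta_n/M+\eta_n\delta_{n+1}/4=(1+\eta_n/4)\delta_{n+1}.
\]
Summing along a geodesic gives (F2) when $d_{n+1}(v,v')<1$, and otherwise (F2) is trivial.

For (F3) there are three cases. If $v,v'$ have different colours, then so do their images with probability $1-\eta_n/4$. Suppose that they have the same colour and $L>R_n$. The probability that no edge of $E\triangle E'$ is marked is at most $e^{-\eta_nR_n/4}\le\eta_n/4$, so the images have different colours with probability at least $1-\eta_n/2$. In both these cases $d_{n+1}(v,v')=1$, and (F3) follows. Finally, suppose that $v,v'$ have the same colour and $L\le R_n$. Then $d_{n+1}(v,v')=\min(1,L)$ and \eqref{eq:isometry} applies. If $L\ge1$, it gives (F3) regardless of the colours of the images. If $L<1$, these colours differ with probability at most $\eta_n/4$, so the probability in (F3) is at most $3\eta_n/4$.
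\end{proof}

\section{Extensions of slow rotations}\label{sec:threads}

We keep the objects of Lemma \ref{lem:graphs}. Fix $\xi\in\Mse(\Omega)$ with $p=\xi(x_0\ne0)>0$, fix $0<\beta<1/4$, and put $\beta_n=\beta\eta_n$. We will drive the maps $f_n$ by rotations. The first lemma lets us control all joinings of the resulting processes at once.

\begin{lem}\label{lem:step}
Let $P$ be a probability measure on a finite set $\mathcal F$, and let $\zeta>0$. There are $N$ and a function $F\colon\cir\to\operatorname{supp}P$, constant on each arc $[i/N,(i+1)/N)$, with the following property. For every $\theta\in\cir$ and uniformly distributed $\omega$, the law of $(F(\omega),F(\omega+\theta))$ is within $\zeta$, in total variation, of a convex combination of $P\times P$ and the diagonal coupling of $P$.
\end{lem}

\begin{proof}
Choose the values $F_i$, $i\in\Z/N$, independently with law $P$. For $j\in\Z/N$, the mean of the empirical distribution of the pairs $(F_i,F_{i+j})$ is the diagonal coupling if $j=0$, and $P\times P$ otherwise. Changing one $F_i$ changes each frequency by at most $2/N$. By the bounded differences inequality \cite{McDiarmid}, a given frequency deviates from its mean by more than $\zeta'=\zeta/|\mathcal F|^2$ with probability at most $2\exp(-N\zeta'^2/2)$. There are $N|\mathcal F|^2$ frequencies, so for large $N$ some choice works for all $\theta=j/N$. For any other $\theta$ the law is a convex combination of two of these laws.
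\end{proof}

Let $b_n\colon V_{n+1}\to\{0,1\}$ be a random function, independent of $f_n$, whose values are independent and equal to $0$ with probability $\beta_n$. Apply Lemma \ref{lem:step} to the law of $(f_n,b_n)$. We obtain a step function $\omega\mapsto(f_n^\omega,b_n^\omega)$ on $\cir$, with $N_n$ steps, say. If $\zeta$ is small enough, then for uniform $\omega$ the map $f_n^\omega$ satisfies (F1) and (F2), and the following hold for all $\theta\in\cir$.
\begin{enumerate}
\item[(S1)] Let $v,v',w\in V_{n+1}$. With probability greater than $1-3\eta_n$, either $d_n(f_n^\omega v,f_n^{\omega+\theta}v')=1$, or $f_n^\omega=f_n^{\omega+\theta}$ and this map changes each of the three truncated distances between $v,v',w$ by at most $\eta_n$.
\item[(S2)] $\PP(b_n^\omega(v)=0)<2\beta_n$ for all $v$, and $\PP(b_n^\omega(v)=1,\ b_n^{\omega+\theta}(v')=0)>\beta_n/2$ for all $v\ne v'$.
\end{enumerate}
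Indeed, (S1) holds for the diagonal coupling by (F3) and for the product coupling by (F4), and (S2) holds for both. These conditions and (F2) are finitely many strict linear inequalities, while (F1) was proved with the bound $\eta_n/2$.

Next we choose irrational numbers $\alpha_m>0$ inductively. Suppose that the product of $(\Omega,\sigma,\xi)$ with the rotations by $\alpha_1,\ldots,\alpha_{m-1}$ is ergodic. Let $\mathcal G_m$ be the set of functions $g\colon\Omega\times\cir^{m-1}\to[0,1]$ which, for some $\theta\in\cir^{m-1}$, depend only on
\begin{itemize}
\item the symbols $x_{-m},\ldots,x_m$ and the first $m$ binary digits of each $\omega_i$, $i<m$;
\item the maps $f_i^{\omega_i}$ and $f_i^{\omega_i+\theta_i}$, $i<m$.
\end{itemize}
Such a function depends continuously in $L^1$ on $\theta$ and on its finite table of values. So $\mathcal G_m$ is compact in $L^1$, and the mean ergodic theorem holds uniformly on it. Put $\zeta_m=\eta_m/|V_m|^2$ and choose $L_m$ with
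\begin{equation}\label{eq:mean}
\Big\|\frac1{L_m}\sum_{k=0}^{L_m-1}g\circ T^k-\EE g\Big\|_{L^1}\le\zeta_m\qquad\text{for all }g\in\mathcal G_m.
\end{equation}
Now choose $\alpha_m$ so that its rotation is disjoint from the product constructed so far, the enlarged product is ergodic, and $N_m\alpha_m\le2^{-m}\min_{i\le m}\zeta_i/L_i$. The decreasing sets
\[
E_m=\{\omega\in\cir^\N: f_i^{\omega_i+\alpha_i}\ne f_i^{\omega_i}\text{ for some }i\ge m\}
\]
then satisfy $\lambda^\N(E_m)\le\sum_{i\ge m}N_i\alpha_i\le\zeta_m/L_m$.

A \emph{thread} on a system is a sequence $z=(\omega_n,v_n)_{n\ge1}$ of random variables $\omega_n\in\cir$ and $v_n\in V_n$ such that, almost surely and for all $n$,
\begin{equation}\label{eq:thread}
\omega_n\circ T=\omega_n+\alpha_n,\qquad v_n=f_n^{\omega_n}(v_{n+1}),\qquad v_n\circ T=v_n\ \text{ if }\omega\notin E_n .
\end{equation}
Here $\omega=(\omega_n)_{n\ge1}$. The variables of a second thread $z'$ are written $\omega_n',v_n'$. On an ergodic system, $\theta_n=\omega_n'-\omega_n$ is invariant and hence constant.

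\begin{lem}\label{lem:independence}
Suppose that an ergodic system carries threads $z,z'$ and a process $x$ with law $\xi$. Then $(x,\omega)$ has law $\xi\times\lambda^\N$. For every $n\ge1$, the variable $(x,\omega_1,\ldots,\omega_{n-1})$ is independent of the $\sigma$-algebra $\A_n$ generated by $\omega_i,v_i,v_i'$ for $i\ge n$.
\end{lem}

\begin{proof}
The first assertion follows from disjointness. For $v,v'\in V_m$ let $A=\{v_m=v,\ v_m'=v'\}$. Then $\PP(A\triangle T^{-k}A)\le2\zeta_m$ for $0\le k<L_m$. By invariance and \eqref{eq:mean}, every $g\in\mathcal G_m$, evaluated at $(x,\omega_1,\ldots,\omega_{m-1})$, satisfies
\[
|\EE(g\mathbf 1_A)-\PP(A)\,\EE g|\le3\zeta_m .
\]
Let $g$ be a $[0,1]$-valued function of finitely many symbols of $x$ and binary digits of $\omega_1,\ldots,\omega_{n-1}$. Let $G$ be a $[0,1]$-valued function of $(v_n,v_n')$. For $m>n$, on each event $A$ as above $G$ coincides with a function $G_A$ of the maps $f_i^{\omega_i},f_i^{\omega_i+\theta_i}$, $n\le i<m$. For large $m$ we have $gG_A\in\mathcal G_m$, and $g$ is independent of $G_A$. Summing over the $|V_m|^2$ events gives
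\[
\Big|\EE(gG)-\EE g\sum_A\PP(A)\,\EE G_A\Big|\le3\eta_m .
\]
Comparing with the case $g=1$ and letting $m\to\infty$, we get $\EE(gG)=\EE g\,\EE G$. So $(v_n,v_n')$ is independent of $(x,\omega_1,\ldots,\omega_{n-1})$ for every $n$.

For $m>n$ it follows that $(x,\omega_1,\ldots,\omega_{n-1})$, $(\omega_n,\ldots,\omega_{m-1})$ and $(v_m,v_m')$ are mutually independent. The $\sigma$-algebras generated by the last two increase to $\A_n$.
\end{proof}

The statements about $z,z'$ alone hold on any ergodic system, since $x$ can be added by taking an ergodic joining. We now show that threads behave locally like points of a tree with labels in $Y$.

\begin{lem}\label{lem:tree}
Consider threads on a common ergodic system.
\begin{enumerate}
\item[(a)] The variables $d_n(v_n,v_n')$ converge almost surely to a constant $D(z,z')$. The function $D$ is a pseudometric, and $D(z,z')\le\PP(v_n\ne v_n')+8\eta_n$ for all $n$.
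\item[(b)] Let $0\le s\le D(z,z')<1$. Let $w_n$ be the last vertex within distance $s$ of $v_n$ on the geodesic from $v_n$ to $v_n'$, with $w_n=v_n$ if $d_n(v_n,v_n')=1$. Then $\pi w_n$ converges almost surely to a constant $\gamma(z,z';s)\in Y$.
\item[(c)] Let $z_1,\ldots,z_4$ have all mutual distances $D_{ij}=D(z_i,z_j)$ less than $1$. Let $s_i\ge0$ satisfy $s_1+s_2=D_{12}$ and $s_3+s_4=D_{34}$. Then
\[
\|\gamma(z_1,z_2;s_1)-\gamma(z_3,z_4;s_3)\|\le\max\Big(0,\ \max_{i\in\{1,2\},\,j\in\{3,4\}}(D_{ij}-s_i-s_j)\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $D_n=d_n(v_n,v_n')$. As $\omega_n$ is independent of $\A_{n+1}$, we may apply (S1) conditionally to $v_{n+1}$ and $v'_{n+1}$. Both alternatives in (S1) give $D_{n+1}\le D_n+\eta_n$. By the Borel--Cantelli lemma, almost surely this holds for all large $n$, so $D_n$ converges. Almost surely $T$ leaves $v_n$ and $v_n'$ unchanged for all large $n$. Hence the limit is invariant, and therefore constant. The triangle inequality passes to the limit. Finally, $\EE D_{n+1}\le\EE D_n+4\eta_n$, which gives the stated bound.

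(b) The vertex $w_{n+1}$ is $\A_{n+1}$-measurable, so we may apply (S1) to $v_{n+1},v'_{n+1},w_{n+1}$. Since $D(z,z')<1$, almost surely the second alternative holds for all large $n$. Take such an $n$ and put $w=f_n^{\omega_n}(w_{n+1})$. Up to an error $\delta_n$, the distances from $w_n$ to $v_n$ and $v_n'$ are $\min(s,D_n)$ and $D_n-\min(s,D_n)$. The same is true at level $n+1$, and $|D_n-D_{n+1}|\le\eta_n$. Therefore
\[
d_n(w,v_n)\le d_n(w_n,v_n)+4\eta_n,\qquad d_n(w,v_n')\le d_n(w_n,v_n')+4\eta_n .
\]
For large $n$ these distances are less than $1$, so they are not affected by truncation. By the bound on the girth, balls of radius $2$ in $V_n$ are isometrically embedded trees. Hence $w_n$ lies on the geodesic from $w$ to $v_n$ or on that from $w$ to $v_n'$, and so $d_n(w,w_n)\le4\eta_n$. By (G1) and (F1) we have $\|\pi w-\pi w_{n+1}\|\le6\eta_n$, and thus $\|\pi w_n-\pi w_{n+1}\|\le10\eta_n$. So $\pi w_n$ converges. The limit lies in $Y$ by (G1), and it is constant for the same reason as in (a).

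(c) In a tree, let $w\in[u_1,u_2]$ and $w'\in[u_3,u_4]$ be distinct points. There are $i\in\{1,2\}$ and $j\in\{3,4\}$ with $w\in[u_i,w']$ and $w'\in[w,u_j]$. Then
\[
\operatorname{dist}(w,w')=\operatorname{dist}(u_i,u_j)-\operatorname{dist}(u_i,w)-\operatorname{dist}(u_j,w').
\]
Apply this to the level $n$ vertices of the four threads and the two vertices given by (b). Then use (G1) and let $n\to\infty$.
\end{proof}

A thread tells us where to erase. Put
\[
\chi_n(z)=b_n^{\omega_n}(v_{n+1}),\qquad\chi(z)=\prod_{n\ge1}\chi_n(z).
\]
For a process $x$ on the same system, define the process $x\ast z$ by $(x\ast z)_k=x_k\cdot(\chi(z)\circ T^k)$. For any process $y$ on that system let
\[
c(y,z)=\PP\big(y_0\ne0,\ \chi(z)=0\big).
\]
Clearly $c(x\ast z,z)=0$. The next lemma is a converse. It uses the function
\[
\psi(c)=\inf_{n\ge1}\Big(\frac{4c}{p\beta_n}+5\eta_n\Big),\qquad c\ge0,
\]
which is non-decreasing, concave and subadditive, and tends to $\psi(0)=0$ as $c\to0$.

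\begin{lem}\label{lem:decode}
If an ergodic system carries threads $z,z'$ and a process $x$ with law $\xi$, then $D(z,z')\le\psi\big(c(x\ast z,z')\big)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:independence} and (S2),
\begin{equation}\label{eq:rare}
\PP(\chi_i(z)=0\mid\A_{i+1})\le2\beta_i\qquad(i\ge1).
\end{equation}
Fix $n$ and consider the events
\begin{align*}
I_1&=\{v_{n+1}\ne v_{n+1}'\text{ and }\chi_i(z)=1\text{ for all }i>n\}\in\A_{n+1},\\
I_2&=\{\chi_n(z)=1\text{ and }\chi_n(z')=0\}\in\A_n,\\
I_3&=\{x_0\ne0\text{ and }\chi_i(z)=1\text{ for all }i<n\}.
\end{align*}
By \eqref{eq:rare}, $\PP(I_1)\ge\PP(v_{n+1}\ne v'_{n+1})-\eta_n$. By (S2), $\PP(I_2\mid\A_{n+1})\ge\beta_n/2$ on $I_1$. Since $x$ is independent of $\A_1$, \eqref{eq:rare} also gives $\PP(I_3\mid\A_n)\ge p(1-2\beta)\ge p/2$. Therefore
\[
c(x\ast z,z')\ge\PP(I_1\cap I_2\cap I_3)\ge\frac{p\beta_n}{4}\big(\PP(v_{n+1}\ne v'_{n+1})-\eta_n\big).
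\]
It remains to use Lemma \ref{lem:tree}(a) at level $n+1$.
\end{proof}

\begin{lem}\label{lem:section}
For every $a\in Y$ there is an ergodic system carrying a process $x$ with law $\xi$ and a thread $z$ with $v_n\in V_n(a)$ for all $n$. Fix such a system for each $a$, and let $\mu_a$ be the law of $x\ast z$. Then $h(\mu_a)\le h(\xi)$, $\dbarm(\mu_a,\xi)\le2\beta$, and $a\mapsto\mu_a$ is $\dbarm$-continuous.
\end{lem}

\begin{proof}
Consider the ergodic product of $\xi$ with all the rotations. Given $v\in V_n$, define the sequence \emph{frozen at $v$} by $v_n=v$ and $v_i=f_i^{\omega_i}(v_{i+1})$ for $i<n$. It satisfies \eqref{eq:thread} at all levels below $n$. Take $v\in V_n(a)$, and for $i>n$ let $v_i$ be any constant in $V_i(a)$. By (F1), the law of $(x,\omega,(v_i\circ T^k)_{i,k})$ is an invariant measure on the compact space $\Omega\times\cir^\N\times\prod_iV_i(a)^\Z$.

Pass to a weak$^*$ limit along a subsequence as $n\to\infty$. The law of $(x,\omega)$ is fixed, so the measures converge on every product of a Borel set in $(x,\omega)$ and a clopen set in the other coordinates. The last two conditions in \eqref{eq:thread}, at any one level, define finite unions of such products. They therefore hold for the limit measure, and almost every ergodic component of that measure is a system as required.

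The factors generated by $(\omega,v_n)$ increase to the factor generated by $z$. Since $\PP(v_n\circ T\ne v_n)\le\eta_n/|V_n|^2$, their entropies tend to $0$ by Fano's inequality. So $z$ generates a factor of zero entropy, and $h(\mu_a)\le h(\xi)$. The bound on $\dbarm(\mu_a,\xi)$ follows from \eqref{eq:rare}.

To prove continuity, choose $v$ with law $m_n^a$, independent of $(x,\omega)$ and fixed by $T$. Take the sequence frozen at $v$, and erase symbols of $x$ using only the factors $\chi_i$ with $i<n$. Call the resulting invariant measure $\mu_a^{(n)}$. In the system defining $\mu_a$, the law of $(x,\omega_1,\ldots,\omega_{n-1},v_n)$ is within $\eta_n$ of $\xi\times\lambda^{n-1}\times m_n^a$ in total variation, by Lemma \ref{lem:independence} and (F1). On any fixed time interval, with probability tending to $1$, the vertex $v_n$ does not change and all factors $\chi_i$ with $i\ge n$ equal $1$. Hence $\mu_a^{(n)}\to\mu_a$ in the weak$^*$ topology.

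Join $\mu_a^{(n)}$ and $\mu_{a'}^{(n)}$ by using the same $(x,\omega)$ and coupling the frozen vertices as in (G2). By (F2) and $\prod_j(1+\eta_j)<3$, we have $\EE\, d_i(v_i,v_i')\le3\rho(a,a')$ for $i\le n$. So $\PP(v_i\ne v_i')\le3\rho(a,a')/\delta_i$. If $v_i=v_i'$, then the factors $\chi_j$ with $j<i$ agree. By (S2), the probability that some other factor vanishes for one of the two sequences is at most $8\beta_i$. Lower semi-continuity of $\dbarm$ now gives
\[
\dbarm(\mu_a,\mu_{a'})\le3\rho(a,a')/\delta_i+8\beta_i\qquad\text{for every }i\ge1,
\]
which proves continuity.
\end{proof}

\section{Retracts}\label{sec:retracts}

We first show that the measures $\mu_a$ form a neighbourhood retract, even in the space of all ergodic measures on the full shift.

\begin{thm}\label{thm:embedding}
Let $X$ be a shift space with a safe symbol, let $\xi\in\Mse(X)\setminus\{\delta_{\mathbf 0}\}$, and let $0<\beta<1/4$. For every Peano continuum $Y$ there is a topological embedding $a\mapsto\mu_a$ of $Y$ into $\Mse(X)$, with $h(\mu_a)\le h(\xi)$ and $\dbarm(\mu_a,\xi)\le2\beta$, whose image is a neighbourhood retract of $\Mse(\Omega)$.
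\end{thm}

\begin{proof}
Take the measures $\mu_a$ from Lemma \ref{lem:section}. They belong to $\Mse(X)$ because $0$ is safe. Choose $\eps>0$ with $10\psi(\eps)\le1/4$, and let
\[
U=\{\nu\in\Mse(\Omega):\dbarm(\nu,\mu_a)<\eps\text{ for some }a\in Y\}.
\]
It suffices to construct a continuous map $\Psi\colon U\to Y$ with $\Psi(\mu_a)=a$.

For a process $y$ and a thread $z$ on an ergodic system put $r(y,z)=10\psi(c(y,z))$. Like $D$ and $\gamma$, this depends only on joint laws, so it is unchanged by amalgamation. By subadditivity of $\psi$,
\begin{equation}\label{eq:radius}
|r(y,z)-r(y',z)|\le10\psi\big(\PP(y_0\ne y_0')\big).
\end{equation}
Suppose that the law of $y$ lies in $U$. After amalgamating with an optimal joining, and then with the system defining a suitable $\mu_a$, we may assume that the system also carries $x$ and $z$ as in Lemma \ref{lem:section}, with $\PP(y_0\ne(x\ast z)_0)<\eps$. Then $r(y,z)\le1/4$. Moreover, by Lemma \ref{lem:decode} and \eqref{eq:radius}, every thread $z'$ satisfies $D(z,z')\le(r(y,z')+1/4)/10$. Consequently,
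\begin{equation}\label{eq:local}
r(y,z')\le3\ \text{ and }\ r(y,z'')\le3\quad\Longrightarrow\quad D(z',z'')<1 .
\end{equation}

A \emph{configuration} for $\nu\in U$ is an ergodic system with a process $y$ of law $\nu$ and two threads $z_1,z_2$. Writing $r_i=r(y,z_i)$, we define its \emph{score} by
\[
S=D(z_1,z_2)-r_1-r_2.
\]
Let $S^*(\nu)$ be the supremum of all scores. Taking $z_1=z_2=z$ with $z$ as above shows that $-1/2\le S^*(\nu)\le1$.

Call a configuration \emph{good} if $S>-1$ and $|r_1-r_2|\le D(z_1,z_2)$. If, say, $r_2>r_1+D(z_1,z_2)$, then replacing $z_2$ by $z_1$ increases the score and restores the second condition. So $S^*(\nu)$ is also the supremum over good configurations. In a good configuration $r_1,r_2<2$, and hence $D(z_1,z_2)<1$ by \eqref{eq:local}. The numbers $s_i=r_i+S/2$ are non-negative and add up to $D(z_1,z_2)$. We call $\gamma(z_1,z_2;s_1)\in Y$ the \emph{centre} of the configuration.

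Let $\nu,\nu'\in U$ satisfy $\Delta:=10\psi(\dbarm(\nu,\nu'))\le1$. Take good configurations $(y,z_1,z_2)$ for $\nu$ and $(y',z_3,z_4)$ for $\nu'$, with scores $S,S'$ and centres $\gamma,\gamma'$. Amalgamate them, over $y$ and over $y'$, with an optimal ergodic joining of $\nu$ and $\nu'$. On the resulting ergodic system, \eqref{eq:radius} gives $|r(y,z_k)-r(y',z_k)|\le\Delta$ for $k=1,\ldots,4$. Thus all $r(y,z_k)$ are at most $3$, and by \eqref{eq:local} we may apply Lemma \ref{lem:tree}(c).

Let $i\in\{1,2\}$ and $j\in\{3,4\}$. Both $(y,z_i,z_j)$ and $(y',z_i,z_j)$ are configurations, so
\[
D(z_i,z_j)-r(y,z_i)-r(y',z_j)\le\min\big(S^*(\nu),S^*(\nu')\big)+\Delta .
\]
Subtracting $(S+S')/2$ and using Lemma \ref{lem:tree}(c), we obtain
\begin{equation}\label{eq:centres}
\|\gamma-\gamma'\|\le\Delta+\tfrac12\big(S^*(\nu)-S\big)+\tfrac12\big(S^*(\nu')-S'\big).
\end{equation}
For $\nu'=\nu$ this shows that the centres of good configurations converge to a single point of $Y$ as their scores tend to $S^*(\nu)$. We call this point $\Psi(\nu)$. Passing to the limit in \eqref{eq:centres} gives $\|\Psi(\nu)-\Psi(\nu')\|\le\Delta$, so $\Psi$ is uniformly continuous.

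Finally, let $\nu=\mu_a$. Any configuration for $\nu$ can be amalgamated over $y$ with the system defining $\mu_a$, so that $y=x\ast z$. By Lemma \ref{lem:decode},
\[
D(z_1,z_2)\le D(z,z_1)+D(z,z_2)\le r_1+r_2 .
\]
Hence $S^*(\mu_a)\le0$. The configuration $(x\ast z,z,z)$ is good and has score $0$. Its centre is $\lim_n\pi v_n$, which equals $a$ by (G1). Thus $\Psi(\mu_a)=a$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $X$ be a shift space with a safe symbol, for example a hereditary shift, and let $t\ge0$ be such that $\Mst(X)\ne\{\delta_{\mathbf 0}\}$. Let $Y$ be a nonempty compact metrizable space.
\begin{enumerate}
\item[(a)] $Y$ is homeomorphic to a neighbourhood retract of $\Mst(X)$ if and only if $Y$ is locally connected. In that case every nonempty open subset of $\Mst(X)$ contains such a copy of $Y$.
\item[(b)] $Y$ is homeomorphic to a retract of $\Mst(X)$ if and only if $Y$ is locally connected and contractible.
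\end{enumerate}
\end{thm}

\begin{proof}
Local connectedness passes to open subsets and to retracts, and contractibility passes to retracts. So the conditions are necessary by Theorem \ref{thm:contractible}.

Let $Y$ be locally connected. Then it is a finite disjoint union of Peano continua. Since $\Mst(X)$ is connected and has more than one point, any nonempty open set $O\subset\Mst(X)$ is infinite. Choose distinct measures in $O\setminus\{\delta_{\mathbf 0}\}$, one for each component of $Y$, and apply Theorem \ref{thm:embedding} to each of them with a small $\beta$. We obtain disjoint copies of the components inside $O$. Restricting the retractions to disjoint neighbourhoods proves (a).

Suppose that $Y$ is also contractible, and identify it with the copy just constructed. For some $\eps>0$ there is a retraction $\Psi$ of the open $2\eps$-neighbourhood of $Y$ onto $Y$. Let $K\colon Y\times[0,1]\to Y$ be a homotopy from the identity to a constant $a_0$. Send $\nu\in\Mst(X)$ to $K(\Psi(\nu),\dbarm(\nu,Y)/\eps)$ if $\dbarm(\nu,Y)\le\eps$, and to $a_0$ otherwise. This is a retraction of $\Mst(X)$ onto $Y$.
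\end{proof}

\begin{cor}\label{cor:spheres}
Let $X$ and $t$ be as in Theorem \ref{thm:main}. There is a dense set of measures $\mu\in\Mst(X)$ which have a neighbourhood $U$ with the following property: for every $k\ge1$, every neighbourhood of $\mu$ contains a $k$-sphere that is not null-homotopic in $U$. In particular, no nonempty open subset of $\Mst(X)$ is locally simply connected, an absolute neighbourhood retract, or homeomorphic to an open subset of a Hilbert space.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main}(a) to $Y=\prod_{k\ge1}(\mathbb S^k)^\N$, placed in a given nonempty open set. Let $U$ be an open set which retracts onto $Y$, and let $\mu\in Y$. For each $k$, every neighbourhood of $\mu$ contains a coordinate $k$-sphere of $Y$. This sphere is a retract of $Y$, hence of $U$, so it is not null-homotopic in $U$. The last assertion follows because absolute neighbourhood retracts and open subsets of Hilbert spaces are locally contractible.
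\end{proof}

\section{Final remarks}

By \cite{KKK}, a shift with a safe symbol has ergodic measures of every entropy in $[0,h_{\rm top}(X)]$. So the hypothesis of Theorem \ref{thm:main} holds whenever $t>0$ and $h_{\rm top}(X)>0$. In particular, the theorem applies to $\Mse(X)$ for every hereditary shift of positive entropy. For $t=0$ it applies as soon as $X$ carries an ergodic measure of zero entropy other than $\delta_{\mathbf 0}$, such as the measure on a non-zero periodic orbit or the Mirsky measure on the square-free shift.

Theorems \ref{thm:contractible} and \ref{thm:main} also hold for the sets $\{\mu\in\Mse(X):h(\mu)<t\}$ with $t>0$. Such a set is open in $\Mse(X)$, since entropy is $\dbarm$-continuous, and so it is locally arcwise connected. The rest follows because neither the contraction nor the construction of Theorem \ref{thm:embedding} increases entropy.

Compactness of $Y$ was used to obtain a geodesic metric and to keep the graphs $V_n$ finite. We do not know which non-compact spaces are retracts of $\Mst(X)$.

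\begin{thebibliography}{99}

\bibitem{AGS} G.~Arzhantseva, E.~Guentner and J.~\v{S}pakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. \textbf{22} (2012), 22--36.

\bibitem{BP} V.~N.~Berestovski\u{\i} and C.~P.~Plaut, \emph{Covering $\R$-trees, $\R$-free groups, and dendrites}, Adv. Math. \textbf{224} (2010), 1765--1783.

\bibitem{Bing} R.~H.~Bing, \emph{Partitioning a set}, Bull. Amer. Math. Soc. \textbf{55} (1949), 1101--1110.

\bibitem{HT} X.~Hou and X.~Tian, \emph{Analytic paths of ergodic measures with prescribed invariants}, preprint, arXiv:2606.22861.

\bibitem{KKK} J.~Konieczny, M.~Kupsa and D.~Kwietniak, \emph{Arcwise connectedness of the set of ergodic measures of hereditary shifts}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3425--3438; arXiv:1610.00672.

\bibitem{KPLW} J.~Ku{\l}aga-Przymus, M.~Lema\'nczyk and B.~Weiss, \emph{Hereditary subshifts whose simplex of invariant measures is Poulsen}, arXiv:1507.00714.

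\bibitem{LOS} J.~Lindenstrauss, G.~Olsen and Y.~Sternfeld, \emph{The Poulsen simplex}, Ann. Inst. Fourier (Grenoble) \textbf{28} (1978), 91--114.

\bibitem{McDiarmid} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. 141, Cambridge Univ. Press, 1989, 148--188.

\bibitem{Moise} E.~E.~Moise, \emph{Grille decomposition and convexification theorems for compact metric locally connected continua}, Bull. Amer. Math. Soc. \textbf{55} (1949), 1111--1121.

\bibitem{Ostrovskii} M.~I.~Ostrovskii, \emph{Low-distortion embeddings of graphs with large girth}, J. Funct. Anal. \textbf{262} (2012), 3548--3555.

\bibitem{ST} V.~Salo and I.~T\"orm\"a, \emph{Geometry and dynamics of the Besicovitch and Weyl spaces}, arXiv:1204.5371.

\bibitem{Shields} P.~C.~Shields, \emph{The ergodic theory of discrete sample paths}, Graduate Studies in Mathematics 13, Amer. Math. Soc., 1996.

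\bibitem{STY} M.~Shinoda, H.~Takahasi and K.~Yamamoto, \emph{Ergodic optimization for continuous functions on the Dyck--Motzkin shifts}, arXiv:2406.19828.

\end{thebibliography}

\end{document}
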